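\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Slow mixing for meanders with a fixed lower matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heitsch and Tetali showed that the meanders with a given lower matching are connected by a move that changes three upper arcs, and left open the mixing time of the resulting Markov chain. We show that it is exponential in the worst case. In fact, we construct lower matchings with $n$ arcs for which every chain that preserves the uniform distribution, and changes at most $\kappa n$ arcs per step, needs $e^{\kappa n}$ steps to mix. Here $\kappa>0$ is an absolute constant. The proof maps each meander to a smaller one, and counts the fibres of this map in terms of non-crossing pairings of words.
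\end{abstract}

\section{Introduction}\label{sect:intro}

A meander is a pair of non-crossing perfect matchings, one drawn above a line and one below it, that together form a single closed curve. Meanders occur in topology, polymer physics, random geometry and the design of algorithms \cite{LZ,DGG,BGS,CDDV}. They are notoriously hard to count, and much of what is believed about them rests on enumeration and simulation \cite{Jensen,Golinelli}. By contrast, a single non-crossing matching is easy to sample, and simple Markov chains that change two arcs at a time mix in polynomial time \cite{MT,Wilson}.

Heitsch and Tetali \cite{HT} introduced Markov chains that respect the requirement of having only one curve. Their first chain runs on the set of all meanders, and changes both matchings at each step. Their second runs on the meanders with a fixed lower matching $B$, and changes three arcs of the upper matching, called a meandric triple. They proved that both state spaces are connected and gave bounds on their diameters, but left the mixing times open.

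This article settles the problem for the second chain: its worst-case mixing time is exponential in the number of arcs. This cannot be repaired by changing the moves or their probabilities. For suitable $B$, every chain with uniform stationary distribution that changes at most a small constant fraction of the arcs per step is exponentially slow, and is so from almost every starting state. To our knowledge, no superpolynomial lower bound was known. We do not determine the mixing time of the first chain.

Our matchings $B$ contain two long rows of hooks, which the curve must visit in some interleaved order. Each row has a ``low'' block and a ``high'' block. There is an exponential gain in the number of meanders when the curve passes back and forth between two blocks of the same kind, much as in the Poland--Scheraga model of two bound strands \cite{PS}. The blocks are placed so that the curve can do this for the low blocks or for the high blocks, but not for both.

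Section \ref{sect:existing} collects the facts we need about Markov chains and pairings of words. Section \ref{sect:skeletons} defines the skeleton of a meander, counts the meanders with a given skeleton in Proposition \ref{prop:fibre}, and constructs the lower matchings. Section \ref{sect:estimates} contains three estimates for these counts. Section \ref{sect:mixing} combines them to prove the main result, Theorem \ref{thm:main}. For background, see \cite{LP} on mixing times and \cite{NS} on non-crossing partitions.

\section{Existing results}\label{sect:existing}

The \emph{mixing time} of a finite Markov chain is the least $j$ such that, from every starting state, the distribution after $j$ steps is within total variation distance $1/4$ of the stationary distribution. We use the following form of the standard bottleneck argument; cf.\ \cite[Chapter 7]{LP}.

\begin{lemma}\label{lem:bottleneck}
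Consider a Markov chain on a finite set $\Om$ for which the uniform distribution is stationary. Suppose $\Om$ is the disjoint union of $X$, $Y$ and $Z$, where $|X|=|Y|$, there are no transitions between $X$ and $Y$, and $|Z|\leq\theta^3|\Om|$ for some $0<\theta<1$. Then for all but at most $2\theta|\Om|$ starting states, the distribution at each time $j\leq1/\theta$ is at distance at least $\frac12-\theta$ from uniform.
\end{lemma}

\begin{proof}
From a uniform start, the probability of visiting $Z$ by time $1/\theta$ is at most $(1/\theta+1)\theta^3\leq2\theta^2$. By Markov's inequality, this probability is at most $\theta$ for all but $2\theta|\Om|$ starting states. Each of these states lies in $X$ or $Y$, and the chain remains in that set with probability at least $1-\theta$. Both sets have measure at most $\frac12$.
\end{proof}

Now let $w$ be a cyclic word in the letters $+$ and $-$. A \emph{pairing} of $w$ is a non-crossing perfect matching of its letters in which each $+$ is matched with a $-$. We write $\nu(w)$ for the number of pairings; these numbers are studied in \cite{KMRS}. We call $w$ \emph{balanced} if it has equally many letters of each kind. A balanced word has a pairing, as one sees by repeatedly deleting two adjacent opposite letters.

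The Fuss--Catalan numbers count the pairings of regular words \cite{Oravecz,KS}: for $d,h\geq1$,
\begin{equation}\label{eq:FC}
\nu\big((+^h-^h)^d\big)=\frac1{hd+1}\binom{(h+1)d}{d}\geq h^{d-1}V_d,
\qquad\text{where}\qquad V_d=\frac{d^{d-1}}{d!}.
\end{equation}
The inequality holds because the middle term is $(hd+2)\cdots(hd+d)/d!$. The next two lemmas extend \eqref{eq:FC} to other words. The first rests on the known norm of a power of a circular element \cite{Oravecz,KS}.

\begin{lemma}\label{lem:norm}
If $w$ is a concatenation of constant words of lengths $y_1,\ldots,y_q\geq0$, then
\[
\nu(w)\leq\prod_{i=1}^q\sqrt{e(y_i+1)}.
\]
\end{lemma}

\begin{proof}
Let $z$ be a standard circular element in a $C^*$-algebra with faithful tracial state $\tau$. If we substitute $z$ for $+$ and $z^*$ for $-$, then $\tau$ takes the value $\nu(w)$ on the resulting product \cite{NS}. So $\nu(w)\leq\prod_i\|z^{y_i}\|$. For $y\geq1$, \eqref{eq:FC} gives
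\[
\|z^y\|^2=\lim_{d\to\infty}\tau\big((z^yz^{*y})^d\big)^{1/d}=\frac{(y+1)^{y+1}}{y^y}\leq e(y+1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:band}
Let $a$ and $M$ be integers with $0\leq2a<M$. Suppose a balanced cyclic word $w$ has a factor $+^M-^{y_1}\cdots+^M-^{y_d}$, where $|y_1+\cdots+y_j-jM|\leq a$ for $1\leq j\leq d$. Then $\nu(w)\geq(M-2a)^{d-1}V_d$.
\end{lemma}

\begin{proof}
Regard $w$ as a closed walk on the integers, with the given factor starting at $0$. Each of the $2d$ displayed runs crosses the whole interval $[a,M-a]$. Mark the steps of these runs that lie in this interval. The marked letters form the word $(+^h-^h)^d$, where $h=M-2a$. Each maximal stretch of unmarked letters begins and ends at the same integer, so it can be paired within itself. Thus every pairing of the marked letters extends to $w$, and \eqref{eq:FC} applies.
\end{proof}

We also need to know what is gained by cutting a long word into shorter ones.

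\begin{lemma}\label{lem:renewal}
Let $u_{m,j}$ be the sum of $V_{d_1+1}\cdots V_{d_j+1}$ over all compositions $m=d_1+\cdots+d_j$ into positive parts. Then, as $m\to\infty$,
\[
V_m=e^{m-o(m)}\qquad\text{and}\qquad\sum_ju_{m,j}^2\geq\Big(\frac2{\ln2}\Big)^{2m}e^{-o(m)}.
\]
\end{lemma}

\begin{proof}
The first statement is Stirling's formula. The series $T(x)=\sum_{d\geq1}V_dx^d$ is the tree function: it has radius of convergence $1/e$ and satisfies $T=xe^T$. Hence $F(x)=\sum_{d\geq1}V_{d+1}x^d=e^{T(x)}-1$ takes the value $1$ at $x_0=(\ln2)/2<1/e$.

The numbers $u_m=\sum_ju_{m,j}$ are the coefficients of $1/(1-F)$, which has radius of convergence $x_0$. They are positive and supermultiplicative, so $u_m^{1/m}\to1/x_0$. Finally, $\sum_ju_{m,j}^2\geq u_m^2/m$ by the Cauchy--Schwarz inequality.
\end{proof}

The numerical fact behind our result is that $2/\ln2=2.885\ldots$ exceeds $e$.

\section{Skeletons of meanders}\label{sect:skeletons}

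In this section we reduce a meander to a smaller one by forgetting some of its shortest lower arcs. We count the fibres of this reduction, and then define the lower matchings that we will use.

\subsection{Definitions and preliminaries}

It is convenient to close the line into a circle, with upper arcs drawn inside and lower arcs outside. A \emph{matching} always means a non-crossing perfect matching of points on the circle. For a matching $B$, we write $\Om(B)$ for the set of matchings $A$ on the same points such that $A\cup B$ is a single cycle. A Markov chain on $\Om(B)$ is \emph{$r$-local} if $|A\setminus A'|\leq r$ whenever a transition from $A$ to $A'$ has positive probability.

Let $B^\circ$ be a matching on $2k$ points, called \emph{terminals}. These divide the circle into $2k$ \emph{gaps}, which we colour alternately black and white. Give each gap $\gamma$ a weight $\wt(\gamma)\in\{0,1,2,\ldots\}$. Form a matching $B$ by inserting $\wt(\gamma)$ new arcs side by side in each gap $\gamma$, each joining two adjacent new points. We call the new arcs \emph{beads}, and give them the colour of their gap. If there are $N$ beads in total, then $B$ has $n=N+k$ arcs.

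Let $A\in\Om(B)$. The union of $A$ with the beads consists of $k$ disjoint paths, which join the terminals in pairs. These pairs form a matching $\si\in\Om(B^\circ)$, which we call the \emph{skeleton} of $A$. We refer to the arcs of $\si$ as \emph{chords}, and write $W(\si)$ for the number of elements of $\Om(B)$ with skeleton $\si$.

\begin{lemma}\label{lem:local}
If $A,A'\in\Om(B)$ have skeletons $\si,\si'$, then $|\si\setminus\si'|\leq|A\setminus A'|$.
\end{lemma}

\begin{proof}
A path between terminals that uses no arc of $A\setminus A'$ is also a path for $A'$.
\end{proof}

\subsection{An enumeration of the fibres}

Fix $\si\in\Om(B^\circ)$. Its chords cut the disc into $k+1$ \emph{faces}. All gaps on a face have the same colour, which we give to the face. Each chord borders one black and one white face, and the faces and chords are the vertices and edges of a tree. Let $\wt(f)$ be the total weight of the gaps on a face $f$.

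An \emph{allocation} assigns to each chord $p$ a pair of non-negative integers $(b_p,c_p)$ in such a way that
\[
\sum_{p\in f}b_p=\wt(f)\ \text{ for each black face $f$},\qquad
\sum_{p\in f}c_p=\wt(f)\ \text{ for each white face $f$}.
\]
We call $b_p$ and $c_p$ the \emph{counts} of $p$ on its black and white faces, respectively. Given an allocation, we obtain a balanced cyclic word $w_f$ by walking around $f$, writing $+^{\wt(\gamma)}$ for each gap $\gamma$, and $-^y$ for each chord whose count on $f$ is $y$. Put
\[
\beta(b,c)=2^{-b-c-1}\binom{b+c}{b}.
\]

\begin{prop}\label{prop:fibre}
For any $\si\in\Om(B^\circ)$, we have
\[
W(\si)=\sum\prod_p\binom{b_p+c_p}{b_p}\prod_f\nu(w_f)=2^{N+k}\sum\prod_p\beta(b_p,c_p)\prod_f\nu(w_f),
\]
where the sums are over all allocations.
\end{prop}

\begin{proof}
Shrink each bead to a point, and draw the upper arcs as straight segments. A matching with skeleton $\si$ becomes a system of $k$ disjoint paths without crossings, which cover the beads and join the terminals as in $\si$. Every such system arises from exactly one element of $\Om(B)$. Indeed, the two segments at a bead can be attached to its two ends in exactly one way without crossing, and the result forms a single cycle with $B$ because $\si\in\Om(B^\circ)$.

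The vertex sets of the paths form a non-crossing partition of the terminals and beads, with one block for each chord. Any such partition can occur. A bead in the block of $p$ lies on a face bordering $p$, since otherwise another chord separates it from $p$. Suppose this block has $b_p$ black and $c_p$ white beads; these lie on opposite sides of $p$. A path through the block, joining the ends of $p$, has no self-crossing precisely when it visits the beads on each side in order. So there are $\binom{b_p+c_p}{b_p}$ such paths.

It remains to count the partitions that give a fixed allocation. In each face $f$, we must assign the beads of $f$ to the chords of $f$. The blocks are non-crossing if and only if, for each $f$, the assignment is a non-crossing partition of the cyclic sequence of beads and chords around $f$, with each chord regarded as a single point. Replace a chord of count $y$ by $y$ consecutive letters $-$. There is a unique non-crossing way to match these letters with the $y$ beads assigned to the chord. So the assignments in $f$ correspond to the pairings of $w_f$. This proves the first equality, and the second follows from $\sum_p(b_p+c_p)=N$.
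\end{proof}

Note that $\beta$ is symmetric, and that $\beta(b,\cdot)$ is a negative binomial distribution:
\begin{equation}\label{eq:nb}
\sum_{c\geq0}\beta(b,c)=1\qquad\text{and}\qquad\sum_{c\geq0}c\,\beta(b,c)=b+1.
\end{equation}

\subsection{The matchings $B_m$}

Let $M$ be a large integer, to be fixed in Section \ref{sect:estimates}. For $m\geq1$, put $G=(m+2)M$.

Choose two terminals $s$ and $t$. They divide the circle into a \emph{left side} and a \emph{right side}, both of which we read from $s$ to $t$. All other terminals come in consecutive pairs, called \emph{hooks}. The first terminal of a hook is its \emph{entry}, and the second is its \emph{exit}. The matching $B^\circ$ joins $s$ to $t$, and the entry of each hook to its exit. Hooks are of three kinds, and the terminals have \emph{heights} as follows.
\[
\begin{array}{c|ccc}
&\text{low hook}&\text{high hook}&\text{special hook}\\\hline
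\text{height of entry}&M&G&G\\
\text{height of exit}&0&G-M&0
\end{array}
\]
The heights of $s$ and $t$ are $0$ and $G$, respectively. The hooks are arranged as follows.
\begin{itemize}
\item The left side has $m$ low hooks, followed by $m$ high hooks.
\item The right side has $m$ high hooks, then one special hook, and then $m$ low hooks.
\end{itemize}
The weight of a gap is the absolute difference between the heights of its ends, and the first gap on the left side is black. We write $B_m$ for the matching obtained by inserting beads according to these weights.

Four gaps have weight $G$: the middle gap on the left, the first and last gaps on the right, and the gap inside the special hook. The other $8m$ gaps have weight $M$. So
\[
k=4m+2,\qquad N=(12m+8)M,\qquad n=N+k.
\]
If we go around the circle starting from $s$ along the left side, then the height rises by $\wt(\gamma)$ across each black gap $\gamma$, and falls by $\wt(\gamma)$ across each white one. Note also that $B_m$ is preserved by the reflection that interchanges $s$ and $t$ and preserves each side. This reflection interchanges low hooks with high hooks.

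A \emph{shuffle} is an ordering of all the hooks that preserves their order on each side. It determines a matching with chords $p_0,\ldots,p_{k-1}$, which join $s$ to the entry of the first hook, the exit of each hook to the entry of the next, and the exit of the last hook to $t$. We identify the shuffle with this matching.

\begin{lemma}\label{lem:shuffle}
The elements of $\Om(B^\circ)$ are precisely the shuffles.
\end{lemma}

\begin{proof}
A shuffle is clearly non-crossing and forms a single cycle with $B^\circ$. Conversely, let $\si\in\Om(B^\circ)$, and follow the cycle from $s$, starting along $\si$. Suppose we have so far visited an initial segment of the hooks on each side, passing through each from entry to exit. If the next chord ends at $t$, then the cycle closes, so all hooks have been visited.

Otherwise the next chord ends at a terminal $v$ on one of the sides. The unvisited terminals before $v$ on that side are cut off by this chord, so $\si$ matches them among themselves. They are therefore even in number, and form a union of hooks. This set is closed under both $\si$ and $B^\circ$, so it is empty. Thus $v$ is the entry of the first unvisited hook on its side, and we may continue.
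\end{proof}

A \emph{run} of a shuffle is a maximal sequence of consecutive hooks from the same side. A chord that joins two runs is a \emph{rung}, and all other chords are \emph{side chords}. There are two kinds of face.
\begin{itemize}
\item Each side chord cuts off a face with a single gap. For such a face, $\nu(w_f)=1$, and the count of the chord is the weight of the gap. We call the other count of the chord its \emph{inner count}.
\item Each run of $d$ hooks has a face of its own. Its boundary consists of the $d+1$ chords that meet the run, alternating with the $d$ gaps inside the hooks and one gap on the opposite side.
\end{itemize}
The faces of consecutive runs share a rung.

Each chord $p$ leads from $s$ or an exit, say $u$, to $t$ or an entry, say $v$. Its \emph{flow} $\phi_p$ is the height of $v$ minus the height of $u$. The chord divides the disc into a \emph{black half}, containing its black face, and a \emph{white half}. Let $U_p$ and $U_p'$ be the sets of other chords in these two halves.

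\begin{lemma}\label{lem:flow}
The allocations of a shuffle are precisely the non-negative families of the form
\[
b_p=\phi_p-\sum_{q\in U_p}\de_q,\qquad c_p=\phi_p+\sum_{q\in U_p'}\de_q,
\]
where the $\de_p$ are integers with sum $0$. In such a family, $\de_p=b_p-c_p$.
\end{lemma}

\begin{proof}
With $u$ and $v$ as above, travel from $u$ to $v$ in the direction in which the height rises across black gaps. The first gap is black, so we traverse the black half of $p$. Hence that half has $\phi_p$ more black beads than white ones. There are equally many beads of each colour in total, so the white half has $\phi_p$ more white beads than black ones.

Given an allocation, put $\de_p=b_p-c_p$. These numbers have sum $0$, and counting the beads in the two halves of $p$ gives the stated formulae.

Conversely, the formulae imply $b_p-c_p=-\sum_{q\neq p}\de_q=\de_p$. If $f$ is a black face, then the sets $U_p'\cup\{p\}$ with $p\in f$ partition the chords. So $\sum_{p\in f}b_p=\sum_{p\in f}\phi_p$. This is the excess of white beads over black ones outside $f$, which equals $\wt(f)$. White faces are treated in the same way.
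\end{proof}

We call a shuffle \emph{blocked} if some high hook is immediately followed by a low hook. The chord between them then has flow $M-(G-M)=-mM$. We call a rung \emph{low} if it joins two low hooks, and \emph{high} if it joins two high hooks.

\begin{lemma}\label{lem:rungs}
No shuffle has both a low rung and a high rung. A shuffle that is not blocked has at most four rungs that are neither low nor high.
\end{lemma}

\begin{proof}
If there is a low rung, then all high hooks on the right come before it, and all high hooks on the left come after it. So there is no high rung.

In a shuffle that is not blocked, the special hook must occur between any high hook and any later low hook. So at most two chords lead from a low hook to a high one, and none from a high hook to a low one. At most two further chords meet the special hook.
\end{proof}

\section{The estimates}\label{sect:estimates}

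We take $M=\ell^{20}$, where $\ell$ is a sufficiently large integer, and then let $m\to\infty$ with $\ell$ fixed. All our counts will be compared with
\[
Q=2^{N+k}\big(e(M+2)\big)^{4m}.
\]

\subsection{Blocked shuffles}

\begin{prop}\label{prop:blocked}
If $\ell$ is sufficiently large, then for every $m$ at most $Q$ elements of $\Om(B_m)$ have a blocked skeleton.
\end{prop}

\begin{proof}
Consider an allocation of a blocked shuffle, and a chord $p$ of flow $-mM$. Put $b=\sum_{q\in U_p}b_q$ and $c=\sum_{q\in U_p}c_q$. Since $b_p\geq0$, Lemma \ref{lem:flow} gives $c-b\geq mM$. By Hoeffding's inequality, and since $b+c\leq N\leq20mM$,
\[
\prod_{q\in U_p}\binom{b_q+c_q}{b_q}\leq\binom{b+c}{b}\leq2^{b+c}e^{-(mM)^2/(2N)}\leq2^{b+c}e^{-mM/40}.
\]
Bound the binomial coefficient of every other chord $q$ by $2^{b_q+c_q}$. It follows that each non-crossing partition in the proof of Proposition \ref{prop:fibre} with a blocked skeleton accounts for at most $2^Ne^{-mM/40}$ meanders.

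The number of non-crossing partitions of $N+2k$ points into $k$ blocks is a Narayana number \cite{Kreweras}. Since $N\leq4Mk$ and $2k\leq12m$, it is at most
\[
\binom{N+2k}{k}^2\leq\big(e(4M+2)\big)^{12m}.
\]
For large $M$ this is less than $e^{mM/40}$. So the total is at most $2^N\leq Q$.
\end{proof}

\subsection{Shuffles with few rungs}

\begin{prop}\label{prop:few}
For each $\ell$ there exists $\varepsilon>0$ such that, for all large $m$, at most $1.001^mQ$ elements of $\Om(B_m)$ have a skeleton with at most $\varepsilon m$ rungs.
\end{prop}

\begin{proof}
Let $0<\varepsilon<1$, put $J=\lfloor\varepsilon m\rfloor$, and let $\si$ be a shuffle with at most $J$ rungs. In Proposition \ref{prop:fibre}, apply Lemma \ref{lem:norm} to the face of each run. This gives a factor $\sqrt{e(y+1)}$ whenever $y$ is the weight of a gap on such a face, the inner count of a side chord, or one of the two counts of a rung.

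The counts of the rungs are at most $2J$ numbers, with sum at most $N$. By the inequality of arithmetic and geometric means, their factors have product at most $\big(e(1+N/(2J))\big)^J$.

Now fix the inner counts of the side chords, and consider the rungs in order. The count of a rung on the earlier of its two faces is determined by the choices made before it. Sum freely over its count on the later face, beginning with the last rung. By \eqref{eq:nb}, the factors $\beta$ belonging to the rungs contribute at most $1$ in total.

Finally, sum freely over the inner counts. By \eqref{eq:nb} and Jensen's inequality, a side chord that cuts off the gap $\gamma$ contributes at most
\[
\sum_{y\geq0}\beta(\wt(\gamma),y)\sqrt{e(y+1)}\leq\sqrt{e(\wt(\gamma)+2)}.
\]
Every gap is either cut off by a side chord or lies on the face of a run, and in both cases it has contributed at most $\sqrt{e(\wt(\gamma)+2)}$. There are $8m$ gaps of weight $M$ and four of weight $G$, so
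\[
W(\si)\leq Q\cdot\big(e(G+2)\big)^2\Big(e\Big(1+\frac N{2J}\Big)\Big)^J.
\]
A shuffle is determined by the side of its first hook and the positions of its rungs. So at most $2(ek/J)^J$ shuffles have at most $J$ rungs. Since $N$, $k$ and $G$ are $O(m)$, the total is at most $Qe^{\psi(\varepsilon)m+o(m)}$, where $\psi(\varepsilon)\to0$ as $\varepsilon\to0$ with $\ell$ fixed. The result follows.
\end{proof}

\subsection{Shuffles with many rungs}

\begin{prop}\label{prop:many}
If $\ell$ is sufficiently large, then $|\Om(B_m)|\geq1.117^mQ$ for all large $m$.
\end{prop}

\begin{proof}
Put $\eta=0.001$, $E=\ell^{11}$ and $h=M-8\ell E$. We assume $\ell$ is large enough that $h\geq(1-\eta)(M+2)$. We use only the shuffles that consist of the following, in order:
\begin{itemize}
\item[(a)] one run containing the $m$ high hooks on the right and the special hook;
\item[(b)] the $2m$ low hooks, in $2j$ runs for some $j$, beginning on the left and ending on the right;
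\item[(c)] one run containing the $m$ high hooks on the left.
\end{itemize}
Fix such a shuffle $\si$. The chord $p_0$ and the rung leading to (c) have flow $G$, and all other chords have flow $M$.

\medskip\noindent\emph{Step 1: a family of allocations.}
Divide $p_0,\ldots,p_{k-1}$ into consecutive groups of $2\ell$ chords, with the last group possibly shorter. Call a group \emph{exceptional} if it is shorter or contains a chord of flow $G$. There are at most three exceptional groups. Consider all integer vectors $\de$ that vanish on the exceptional groups, satisfy $|\de_p|\leq E$ for all $p$, and have sum $0$ on each group.

Every initial sum $\de_{p_0}+\cdots+\de_{p_i}$ has absolute value at most $\ell E$. For a rung $p$, the sets $U_p$ and $U_p'$ are, in some order, the earlier and the later chords. For a side chord, one of these sets is empty. So Lemma \ref{lem:flow} gives an allocation with
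\begin{equation}\label{eq:close}
|b_p-\phi_p|\leq\ell E\qquad\text{and}\qquad|c_p-\phi_p|\leq\ell E\qquad\text{for all $p$.}
\end{equation}
Distinct vectors $\de$ give distinct allocations.

\medskip\noindent\emph{Step 2: the chords.}
Let $g(x)=(4\pi M)^{-1/2}e^{-x^2/(4M)}$ for integers $x$ with $|x|\leq E$, and let $g(x)=0$ otherwise. As $\ell\to\infty$, we have $\sum_xg(x)\to1$, since $E/\sqrt M=\ell$. Moreover, Stirling's formula gives
\[
\beta(b,c)=(1+o(1))\,g(b-c)
\]
uniformly for $|b-M|,|c-M|\leq\ell E$ and $|b-c|\leq E$. (The relative errors are of order $E^4/M^3=\ell^{-16}$ and $\ell E^3/M^2=\ell^{-6}$, or smaller.)

Let $g_\ell$ be the $\ell$-fold convolution of $g$. It is even and supported on $[-\ell E,\ell E]$, so the Cauchy--Schwarz inequality gives
\[
\sum_{x_1+\cdots+x_{2\ell}=0}g(x_1)\cdots g(x_{2\ell})=\sum_xg_\ell(x)^2\geq\frac{\big(\sum_xg(x)\big)^{2\ell}}{2\ell E+1}.
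\]
Also $(2\ell E+1)^{1/(2\ell)}\to1$. So for large $\ell$, each group that is not exceptional contributes a factor of at least $(1-\eta)^{2\ell}$ to the sum of $\prod_p\beta(b_p,c_p)$ over our allocations.

A chord in an exceptional group has $b_p=c_p\leq N/2$, and so $\beta(b_p,c_p)\geq1/(2N+2)$. Hence, with $\ell$ now fixed,
\begin{equation}\label{eq:chords}
\sum_\de\prod_p\beta(b_p,c_p)\geq(1-\eta)^k(2N+2)^{-6\ell}=(1-\eta)^{4m}e^{-o(m)}.
\end{equation}

\medskip\noindent\emph{Step 3: the faces.}
Let $f$ be the face of a run. A side chord $p$ of flow $M$ on $f$ has inner count $M\pm\de_p$, where the sign depends only on the colour of $f$. So for consecutive side chords of flow $M$, the deviations of the inner counts from $M$ have sum at most $2\ell E$ in absolute value. The face has at most two rungs, and a rung of flow $M$ deviates by at most $\ell E$, by \eqref{eq:close}. We may therefore apply Lemma \ref{lem:band}, with $a=4\ell E$, to the following factors of $w_f$, read in one direction or the other.
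\begin{itemize}
\item For the runs (a) and (c), take the gap inside each high hook, followed by the chord leaving that hook. This gives $\nu(w_f)\geq h^{m-1}V_m$.
\item For a run of $d$ hooks in (b) other than the last, all $d+1$ gaps of $f$ have weight $M$, and all $d+1$ chords have flow $M$. Taking the whole word gives $\nu(w_f)\geq h^dV_{d+1}$.
\item For the last run in (b), take the gap inside each of its $d$ hooks, followed by the chord entering that hook. This gives $\nu(w_f)\geq h^{d-1}V_d\geq h^dV_{d+1}/(eh)$, since $V_{d+1}/V_d=(1+1/d)^{d-1}\leq e$.
\end{itemize}
So if the runs in (b) have lengths $d_1,\ldots,d_{2j}$, then each of our allocations satisfies
\begin{equation}\label{eq:faces}
\prod_f\nu(w_f)\geq e^{-1}h^{4m-3}V_m^2\prod_{i=1}^{2j}V_{d_i+1}.
\end{equation}

\medskip\noindent\emph{Step 4: the sum over shuffles.}
The lengths of the left runs in (b) form an arbitrary composition of $m$ into $j$ parts, and so do the lengths of the right runs. Proposition \ref{prop:fibre}, together with \eqref{eq:chords}, \eqref{eq:faces} and Lemma \ref{lem:renewal}, gives
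\begin{align*}
|\Om(B_m)|&\geq2^{N+k}(1-\eta)^{4m}h^{4m}V_m^2\Big(\sum_ju_{m,j}^2\Big)e^{-o(m)}\\
&\geq Q\cdot\bigg((1-\eta)^8\Big(\frac2{e\ln2}\Big)^2\bigg)^me^{-o(m)}.
\end{align*}
The quantity raised to the power $m$ is $1.1177\ldots$, and the result follows.
\end{proof}

\section{Mixing times}\label{sect:mixing}

We now fix $\ell$ large enough for Propositions \ref{prop:blocked} and \ref{prop:many}, and $\varepsilon$ as in Proposition \ref{prop:few}. The number $n=(12M+4)m+8M+2$ of arcs of $B_m$ is then a linear function of $m$.

\begin{thm}\label{thm:main}
There is a constant $\kappa>0$ such that the following hold for all large $m$, and for every $\kappa n$-local Markov chain on $\Om(B_m)$ for which the uniform distribution is stationary.
\begin{itemize}
\item[(i)] For all but a proportion $e^{-\kappa n}$ of the starting states, the distribution at each time $j\leq e^{\kappa n}$ is at total variation distance at least $\frac12-e^{-\kappa n}$ from uniform.
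\item[(ii)] The mixing time is at least $e^{\kappa n}$.
\end{itemize}
\end{thm}

\begin{proof}
Put $r=\lfloor\varepsilon m\rfloor-4$. Let $X$ be the set of elements of $\Om(B_m)$ whose skeleton has more than $r$ low rungs, and $Y$ the set of those whose skeleton has more than $r$ high rungs. Let $Z$ consist of the remaining elements. The sets $X$ and $Y$ are disjoint by Lemma \ref{lem:rungs}. They are interchanged by the reflection of $B_m$, so $|X|=|Y|$.

Suppose $A\in X$ and $|A\setminus A'|\leq r$. By Lemma \ref{lem:local}, the skeleton of $A'$ has a low rung. It therefore has no high rung, so $A'\notin Y$. By symmetry, an $r$-local chain has no transitions between $X$ and $Y$ in either direction.

By Lemma \ref{lem:rungs} again, the skeleton of an element of $Z$ is either blocked or has at most $r+4\leq\varepsilon m$ rungs. So Propositions \ref{prop:blocked}, \ref{prop:few} and \ref{prop:many} give
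\[
\frac{|Z|}{|\Om(B_m)|}\leq\frac{1+1.001^m}{1.117^m}\leq0.9^m
\]
for large $m$. Put $\theta=0.9^{m/3}$. Since $n$ is linear in $m$, we may choose $\kappa>0$ such that $\kappa n\leq r$ and $2\theta\leq e^{-\kappa n}$ for all large $m$. Part (i) now follows from Lemma \ref{lem:bottleneck}, and (ii) follows from (i).
\end{proof}

A move on a meandric triple changes three arcs, so we obtain the result announced in the introduction.

\begin{cor}\label{cor:HT}
There are infinitely many $n$ for which some lower matching with $n$ arcs has the following property: every chain of Heitsch--Tetali triple moves with uniform stationary distribution has mixing time at least $e^{\kappa n}$. \qed
\end{cor}

\begin{rem}
The exponent has the right order. For any $B$ with $n$ arcs, the set $\Om(B)$ has at most $4^n$ elements, and is connected under triple moves \cite{HT}. So a lazy symmetric chain that makes each available move with probability at least $n^{-O(1)}$ has conductance at least $4^{-n}n^{-O(1)}$. It therefore mixes in time $e^{O(n)}$ \cite{LP}. Similarly, the bound $\kappa n$ on the number of arcs changed is optimal up to the constant, since an $n$-local chain can reach the uniform distribution in one step.
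\end{rem}

\begin{rem}
Our bottleneck depends on the lower matching being fixed, so it says nothing about the first chain of \cite{HT}, in which both matchings move. Nor does Theorem \ref{thm:main} rule out an efficient sampler for $\Om(B)$ that is not a local Markov chain. We leave both questions open.
\end{rem}

\end{document}
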